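# Exact decimation of the O(N) σ model at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We control the effective action obtained by decimating the lattice $O(N)$ σ model, without expanding in the coupling $g$. For every dimension, every $N\ge2$, every scale factor $\eta$ and every $g$, its series in the pion fields converges on the whole hemisphere, uniformly in the volume, and the action is exponentially local there. If the two point function decays with length $\xi$ and $\eta$ exceeds a threshold of order $\xi(1+1/g)$, the action is exponentially small and exponentially local for *all* coarse configurations. For $d=2$, $N\ge3$ such a threshold exists at every coupling. The estimates are checked on the Heisenberg chain.

&nbsp;

A real space renormalization group (RG) step is useful if the action it produces is again local. Decimation is the simplest such step and preserves constraints and symmetries exactly. Beyond one dimension, however, it couples all the remaining spins to each other, and locality has to be proved.

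Kushnir and Rosenstein [1] gave diagrammatic rules for decimation. For the $O(N)$ model these yield a formal double series in $g$ and in the pion fields, which they evaluated for $d=2$, $\eta=2$ at tree level and to fourth order in the fields. Block spin actions have been computed classically and to one loop [2]. Such calculations do not decide whether a local exact action exists, and it need not [3]. For $N=2$, $d=2$, $\eta=2$, locality fails at weak coupling at a configuration of antipodal spins [4]. Positive results cover high temperature [5], and discrete spins under a strong mixing assumption, for which Martinelli and Olivieri showed that a large scale factor restores locality [6]. For the planar model with $N\ge3$, exponential decay of the two point function at every coupling was proved recently [7, 8]. Those theorems do not control the system conditioned on arbitrary values of the coarse spins, which is what decimation requires.

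In this paper we obtain that control from the two point function alone. We first derive inequalities which bound higher correlations by pair correlations. We then use them to sum the field expansion of [1] at every $g$ and $\eta$ (Theorem 1), and to remove every restriction on the coarse field for large $\eta$ (Theorem 2).

Let $\mathcal L=[-\eta\ell,\eta\ell]^d\cap\mathbb Z^d$, with free boundary conditions and an integer $\eta\ge2$. Points of $\mathcal L^*=\mathcal L\cap\eta\mathbb Z^d$ are called pins and are written in capitals. The other points are called internal. We write $|x-y|$ for the maximum norm distance, and $|X-Y|$ for this distance in units of $\eta$. With $\beta=1/g$ and unit vectors $S_x\in\mathbb R^N$, the decimated action is

$$
e^{-\mathcal A[\sigma]}=\int\prod_{x\notin\mathcal L^*}dS_x\,\exp\Big(\beta\sum_{\langle xy\rangle}S_x\cdot S_y\Big)\Big|_{S_X=\sigma_X}. \tag{1}
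$$

For $X\ne Y$, its derivative along unit tangent vectors $n$ at $\sigma_X$ and $n'$ at $\sigma_Y$ is a connected correlation in the pinned system:

$$
\partial_X\partial_Y\mathcal A=-\beta^2\sum_{x\sim X,\;y\sim Y}\langle n\cdot S_x\,;\,n'\cdot S_y\rangle_\sigma . \tag{2}
$$

Decay will be measured by $\omega_{XY}=e^{-\mu|X-Y|}(1+|X-Y|)^{-d-1}$, with $\mu\ge0$. One of $|X-U|$, $|U-Y|$ is at least $|X-Y|/2$, so there is a constant $B=B(d)\ge1$ with

$$
\sum_U\omega_{XU}\,\omega_{UY}\le B\,\omega_{XY}. \tag{3}
$$

We now set up the general formalism. Write $S=(S^1,S^\perp)$. A spin is *free* if its a priori measure is uniform on the sphere. It is *frozen* if $S=(as,b)$, where $a\ge0$ and $b$ are fixed and $s=\pm1$ is uniform. A measure is *admissible* if it describes finitely many free or frozen spins with weight $\exp\sum J_{xy}S_x\cdot S_y$, $J_{xy}\ge0$. A *probe* at $x$ is a variable

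$$
\varphi=-iS^1_x+n\cdot S_x^\perp,\qquad n\in\mathbb R^{N-1},\quad |n|\le1 .
$$

Note that $|\varphi|\le1$. A real polynomial is *stable* if it does not vanish when all its variables have positive imaginary part.

**Proposition.** *In an admissible measure the following hold.*

*(a) $\langle\exp\sum h_x\cdot S_x\rangle\neq0$ if at each site either $h_x=0$ or $\operatorname{Re}h^1_x>|\operatorname{Im}h_x^\perp|$. In the resulting complex measure, $\operatorname{Re}\langle S_x^1+in\cdot S_x^\perp\rangle_h\ge0$ for real $|n|\le1$.*

*(b) For any list of probes, $P(w)=\langle\prod_k(1+w_k\varphi_k)\rangle$ is real and stable.*

This is a form of the Lee–Yang theorem, which is classical for $N\le3$ [9] and has recently been proved for all $N$ [10]. We claim no novelty for it, but include a proof of the form we need.

*Proof.* For an open convex cone $\Gamma$, call a real polynomial $\Gamma$-stable if it has no zero with $\operatorname{Im}z\in\Gamma$. A real homogeneous polynomial $H$ is hyperbolic along $\mathbf e$ if $H(\mathbf e)\ne0$ and $\tau\mapsto H(x+\tau\mathbf e)$ has only real roots for real $x$. It is strictly hyperbolic if these roots are simple for $x$ not parallel to $\mathbf e$. We use two classical results [11].

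- (Gårding) If $H$ is hyperbolic, the component $\Gamma_H$ of $\{H\neq0\}$ containing $\mathbf e$ is a convex cone and $H$ is $\Gamma_H$-stable. If $H(\mathbf e)>0$, then $\partial_u\partial_vH(\mathbf e)\ge0$ for $u,v\in\overline\Gamma_H$.
- (Nuij) The strictly hyperbolic polynomials of a given degree form an open set, dense among the hyperbolic ones.

By homogenization, a real polynomial $F$ is $\Gamma$-stable exactly when its top degree part has no zero in $\Gamma$ and $F(x+\tau\mathbf e)$ is real rooted for all real $x$. Here $\mathbf e$ is any fixed point of $\Gamma$.

Take $\Gamma=\{y:y_x^1>|y_x^\perp|\text{ for all }x\}$ and $\mathbf e_x=(1,0)$. For $J,\lambda\ge0$ put

$$
L=\tfrac12\sum J_{xy}\Big[(\partial_{x1}+\partial_{y1})^2-\sum_{a\ge2}(\partial_{xa}+\partial_{ya})^2\Big]+\sum\lambda_x\partial_{x1}^2 .
$$

We claim that $e^{-L}$ preserves $\Gamma$-stability.

First let $H$ be homogeneous and $\Gamma$-stable, of degree $k\ge2$, with $H(\mathbf e)>0$. Its Hessian $Q$ at $\mathbf e$ is nonnegative on $\overline\Gamma\times\overline\Gamma$. If $Q(\mathbf e,x)=0$, the real roots of $H(x+\tau\mathbf e)$ sum to zero, which gives $Q(x,x)\le0$. So $Q$ has exactly one positive eigenvalue.

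Let $v_1,\dots,v_N$ be the directions of differentiation in one bracket of $L$, and let $u=v_1+\delta\mathbf e$ with $\delta>0$. The vector $v_1+\sum_{a\ge2}n_av_a$ lies in $\overline\Gamma$ for $|n|\le1$. Together with the reversed Cauchy–Schwarz inequality this gives

$$
\sum_{a\ge2}Q(v_a,v_a)\le\sum_{a\ge2}\frac{Q(u,v_a)^2}{Q(u,u)}\le\frac{Q(u,v_1)^2}{Q(u,u)}\le Q(u,u).
$$

Letting $\delta\to0$ we get $(LH)(\mathbf e)\ge0$. For $L'=L+\epsilon\partial_{\mathbf e}^2$, $\epsilon>0$, the inequality is strict.

Now let $F$ be $\Gamma$-stable. By Hurwitz's theorem we may use $L'$ instead of $L$, and we may approximate $F$. Replacing $z$ by $z+\delta(\sum_xz^1_x)\mathbf e$ makes the top degree part nonzero on $\overline\Gamma\setminus\{0\}$, which is an open condition. By Nuij's theorem we may then assume that the homogenization of $F$ is strictly hyperbolic along $(\mathbf e,0)$.

The top degree part of $F_t=e^{-tL'}F$ does not depend on $t$. If strict hyperbolicity first fails at $t_0$, then $F_t$ is $\Gamma$-stable for $t\le t_0$, and $F_{t_0}(x_0+\tau\mathbf e)$ has a root of multiplicity $k\ge2$ at $\tau=0$ for some real $x_0$. The lowest homogeneous term $H$ of $F_{t_0}(x_0+\cdot)$ is $\Gamma$-stable by Hurwitz's theorem. Hence $H(\mathbf e)\ne0$, and $H$ has degree $k$. As $r\to0$,

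$$
r^{-k}F_{t_0-r^2}(x_0+r\tau\mathbf e)\to(e^{L'}H)(\tau\mathbf e)=H(\mathbf e)\tau^k+(L'H)(\mathbf e)\tau^{k-2}+\dots
$$

The limit is real rooted, yet the squares of its roots sum to $-2(L'H)(\mathbf e)/H(\mathbf e)<0$. This contradiction proves the claim.

Put $h_x=(-iz_x^1,z_x^\perp)$. Then $\int e^{h\cdot S}dS=\prod_k(1-q(z)/j_k^2)$, where $q(z)=(z^1)^2-z^\perp\cdot z^\perp$ and the $j_k$ are the positive zeros of the Bessel function of order $N/2-1$. Each factor is $\Gamma$-stable, because $q\notin[0,\infty)$ when $\operatorname{Im}z\in\Gamma$. Truncate these products, multiply over the sites and apply $e^{-L}$. In the variables $h$ all Taylor coefficients are nonnegative and increase as the truncation is removed. The limit is therefore locally uniform, and it is the transform of the weight $\exp\big(\frac12\sum J_{xy}|S_x+S_y|^2+\sum\lambda_x(S_x^1)^2\big)$.

Real shifts of $z_x^\perp$ preserve stability. For $u\in\overline\Gamma$ the zeros of $F(z+\tau u)$ lie in $\operatorname{Im}\tau<0$, so $\operatorname{Im}(\partial_uF/F)\le0$. Hence $(1+w\partial_u)F\neq0$ for $\operatorname{Im}w>0$, as in the Lieb–Sokal lemma [9]. These operators insert the probes. A spin is frozen by the factor $\exp(\lambda(S^1)^2+2\lambda b\cdot S^\perp)\propto\exp(-\lambda|S^\perp-b|^2)$ as $\lambda\to\infty$.

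By Hurwitz's theorem we may remove the truncation, freeze spins and set any of the $z_x$ to zero. No limit vanishes identically, since it is positive for real $h$ and $w=0$. Using no probe and one probe gives (a). Setting $z=0$ gives (b), where reality follows from the symmetry $S^1\to-S^1$. ∎

The Lee–Yang property is known to bound higher cumulants by the second [12]. We need a version that retains the positions of the points.

**Lemma 1.** *Let $P$ be real, stable and affine in each variable. At a real point with $P\ne0$ one can write $-\partial_i\partial_j\log P=K_{ij}^2$ with $K_{ij}\ge0$, and for all $i,j,k$*

$$
|\partial_i\partial_j\partial_k\log P|\le2K_{ij}K_{jk}K_{ki}. \tag{4}
$$

*Proof.* The function $m_i=\partial_i\log P$ has $\operatorname{Im}m_i\le0$ when $w_j$ is moved into the upper half plane. Hence $\partial_jm_i\le0$. Since $P$ is affine in $w_i$, we have $K_{ii}=|m_i|$, and (4) is an equality for $i=j=k$. By symmetry it remains to treat $k\ne i,j$. Shifting $w_k$ by $\delta$ multiplies $P$ by $1+\delta m_k$. With $t=\delta/(1+\delta m_k)$, the shift changes $K^2_{ij}$ to

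$$
K_{ij}^2-t\,\partial_i\partial_j\partial_k\log P+t^2K_{ik}^2K_{jk}^2 . \tag{5}
$$

This is nonnegative for all real $t$, which gives (4). ∎

Here $K_{ij}^2\ge0$ is the Rayleigh inequality, and the discriminant of (5) is Cayley's hyperdeterminant [13].

For probes at $x,y$ and $w=0$, put $G_{xy}=\langle S_x^1S_y^1\rangle$. For $i\ne j$ we have $K_{ij}^2=G_{xy}-\langle n_i\cdot S^\perp_x;n_j\cdot S_y^\perp\rangle$. This is nonnegative for both signs of $n_i$, so

$$
K_{ij}^2\le\min(1,2G_{xy}),\qquad K_{ij}^2=G_{xy}\ \text{ if }n_i=0 . \tag{6}
$$

Also $K_{ii}\le1$. Multiplying each probe by a number $r_i>0$ preserves stability and multiplies $K_{ij}$ by $\sqrt{r_ir_j}$.

**Lemma 2.** *In an admissible measure let $\alpha^2=G_{xy}$, $p^2=\max(G_{xu},G_{xv})$ and $q^2=\max(G_{yu},G_{yv})$. Then*

$$
|\langle S^1_xS^1_y\,;\,S_u\cdot S_v\rangle|\le12N\,pq\,(\alpha+pq). \tag{7}
$$

*Proof.* Let $\varphi_1=-iS_x^1$ and $\varphi_2=-iS_y^1$, and let $\varphi_3,\varphi_4$ be probes at $u,v$. Denote joint cumulants by $c$. Subtracting its real mean from $\varphi_4$ acts on $w_4$ by a real Möbius map and preserves stability. Do this, and set $w_4=\delta=\pm1$.

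By (4) and (5), each $K_{ij}$ becomes at most $K_{ij}+K_{i4}K_{j4}$. By (4) and (6), the new value of $\partial_1\partial_2\partial_3\log P$ is then at most $8pq(\alpha+pq)$ in modulus. Its part odd in $\delta$ is $\delta(c_{1234}+2c_{14}c_{24}c_{34})$. Thus $|c_{1234}|\le8\alpha pq+10p^2q^2$. For the original probes,

$$
\langle\varphi_1\varphi_2;\varphi_3\varphi_4\rangle=c_{1234}+c_{13}c_{24}+c_{14}c_{23}+c_3c_{124}+c_4c_{123},
$$

which is bounded by $12pq(\alpha+pq)$. Finally, $S^1$ is $i$ times a probe and every other component is half the difference of two probes. Summing over components gives (7). ∎

Both sides of (7) are homogeneous of degree one in $S_x^1$, and likewise in $S_y^1$. So (7) remains true if $S^1$ is replaced by the sign $s$ at frozen spins with $a>0$, both in the product $S_x^1S_y^1$ and in the definition of $G$.

The last ingredient carries a bound from $w=0$ to complex $w$.

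**Lemma 3.** *Let $P$ be as in Lemma 1, with $P(0)=1$. Suppose a matrix $M$ with positive entries satisfies*

$$
K_{ij}(0)\le M_{ij},\qquad\sum_kM_{ik}M_{kj}\le\tfrac12M_{ij}. \tag{8}
$$

*Let $0<\epsilon\le1/4$, $w_1=w_2=0$, and $|\operatorname{Re}w_k|,|\operatorname{Im}w_k|\le\epsilon$ for all $k$. Then $P(w)\neq0$ and*

$$
|\partial_1\partial_2\log P(w)|\le(2M_{12})^{2-6\epsilon}.
$$

*Proof.* Follow a segment $tv$, $0\le t\le1$, where $v$ is real and $|v_k|\le1$. By (4) and (8), the Lipschitz function $f=\max_{ij}K_{ij}^2/M_{ij}^2$ obeys $f'\le f^{3/2}$. Hence $f\le4$. In particular $|m_i|=K_{ii}$ stays bounded and $P$ cannot reach zero. So $P>0$ and $K\le2M$ on the real cube $[-1,1]^n$.

The polynomial $R(\zeta)=\prod_k(1+\zeta_k)\,P\big(\frac{\zeta-1}{\zeta+1}\big)$ is stable. Its coefficients are the values of $P$ at the corners of the cube, so they are positive. The Gårding cone of its homogenization $R^h$ therefore contains the whole positive orthant of $\mathbb R^{n+1}$, as in [14]. Thus $R^h(i\zeta,i)\ne0$ when all $\operatorname{Re}\zeta_k>0$. This means that $P\ne0$ on the open unit polydisc.

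Since $P$ is affine in $w_1$, it follows that $|m_1|\le1$ on the polydisc when $w_1=0$. Cauchy's estimate in $w_2$ gives $|\partial_1\partial_2\log P|\le1$ when $w_1=w_2=0$. Restrict this function to the line $\operatorname{Re}w+\zeta\operatorname{Im}w/(2\epsilon)$, $|\zeta|<1$. For real $\zeta$ it is also bounded by $(2M_{12})^2$. In the upper half disc, the harmonic measure of the diameter seen from $2i\epsilon$ is $1-\frac4\pi\arctan2\epsilon\ge1-3\epsilon$. The two constants theorem finishes the proof. ∎

We apply the formalism first to the expansion in pion fields. As in [1], but without rescaling by $\sqrt g$, solve the constraint by $\sigma_X=(\vec\pi_X,\sqrt{1-\vec\pi_X\cdot\vec\pi_X})$. Put $\rho=\max_X|\vec\pi_X|$, and let $e_N$ be the pole $\vec\pi=0$.

**Theorem 1.** *Let $d\ge1$, $N\ge2$, $\eta\ge2$ and $\beta>0$ be arbitrary.*

*(a) $\mathcal A$ is holomorphic in the domain where all $|\operatorname{Re}\vec\pi_X|<1$. For real fields with $\rho<1$, nonzero at $n_*$ pins, its terms of degree $n\ge1$ obey*

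$$
|\mathcal A_n[\vec\pi]|\le6d\beta\,n_*\,\rho^n . \tag{9}
$$

*(b) For each $\rho_0<1$ there are $C,m>0$, independent of the volume, such that $|\partial_X\partial_Y\mathcal A|\le Ce^{-m|X-Y|}$ whenever $\rho\le\rho_0$ and $X\ne Y$.*

*Proof.* (a) The pins act on their neighbours as fields $\beta\sigma_X$. In the stated domain,

$$
(\operatorname{Re}\sigma_X^N)^2\ge\operatorname{Re}(1-\vec\pi_X\cdot\vec\pi_X)>|\operatorname{Im}\vec\pi_X|^2 .
$$

Part (a) of the Proposition, with axis $N$ in the role of axis 1, shows that (1) does not vanish. The domain is convex, so $\mathcal A$ is holomorphic.

For $|\zeta|<1$ put $f(\zeta)=\mathcal A[0]-\mathcal A[\zeta\vec\pi/\rho]$. Taking absolute values inside (1) gives

$$
\operatorname{Re}f\le2d\beta\sum_X|\operatorname{Re}\sigma_X-e_N|\le2\sqrt2\,d\beta n_* .
$$

Carathéodory's inequality bounds each Taylor coefficient of $f$ by twice this number, which proves (9).

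(b) We begin with all pins equal to $e_N$. This is an admissible measure, with the pins frozen at $a=0$. Fix an internal site $x$ and write $G(y)=G_{xy}$ and $a_y=|S^1_y|$. Given all $S^\perp$, the signs of $S^1$ form a zero field Ising ferromagnet with couplings $\beta a_ya_{y'}$.

For internal neighbours $u,v$ with $v\ne x$, the Griffiths inequalities give $G(v)\ge\tanh\beta\,\langle a_v^2S_x^1S_u^1\rangle$. The unnormalized Ising sum for $S_x^1S_u^1$ is nondecreasing in $a_v$, and the transverse Boltzmann factor of $S_v$ lies between $e^{-2d\beta}$ and $e^{2d\beta}$. Chebyshev's association inequality in the integral over $S_v$ therefore yields

$$
G(v)\ge N^{-1}e^{-4d\beta}\tanh\beta\;G(u). \tag{10}
$$

For $v=x$ the same bound follows from $G(x)\ge N^{-1}e^{-4d\beta}$.

Next we use a local Ward identity [15]. For an integer $r\ge0$, let $W$ be the set of internal sites with $|y-x|>r$. Rotating the spins in $W$ in the $(1,N)$ plane gives

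$$
\sum_{u\in W,\;v\notin W,\;u\sim v}\langle S_x^1(S_u^1S_v^N-S_u^NS_v^1)\rangle=0 .
$$

A term in which $v$ is a pin equals $G(u)$. Any other term is at most $G(u)+G(v)$ in modulus, by positivity of the Ising correlations.

Put $T(r)=\sum_{|y-x|>r}G(y)$. Each internal $y$ is joined to a neighbour of a pin by an internal path of at most $d\eta$ steps that stays within distance $\eta$ of $y$. So (10) and the Ward identity imply

$$
T(r+\eta)\le C'\,[T(r-1)-T(r+1)]\le C'\,[T(r-1)-T(r+\eta)],
$$

with $C'$ independent of the volume. The first inequality at $r=0$ bounds $T(\eta)$, and the second gives geometric decay. Hence there are $\mu>0$ and $C_1\ge1$ with $G_{xy}^{1/2}\le C_1\omega_{XY}$ whenever $x\sim X$ and $y\sim Y$.

Now move the pins to $\sigma_X=e_N+p_X$, with $p_X$ real and small. This inserts a factor $\exp(\beta p_X\cdot S_v)$ for each $v\sim X$. Let $\varphi^0$ and $\varphi^n$ be the probes at $v$ with transverse vectors $0$ and $p_X^\perp/|p_X^\perp|$. Then

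$$
p_X\cdot S_v=(ip_X^1-|p_X^\perp|)\,\varphi^0+|p_X^\perp|\,\varphi^n .
$$

Approximate each $e^{t\varphi}$ by $(1+t\varphi/k)^k$, using $k$ copies of the probe with scale $r_i=r/k$. Add two probes $\varphi_1,\varphi_2$ of scale $r$, next to given pins $X\neq Y$. Assign to each variable the position of its pin.

The scales at one position sum to at most $(4d+1)r$. By (3) and (6), the matrix $M_{ij}=2C_1\sqrt{r_ir_j}\,\omega_{ij}$ satisfies (8) if $r=[4C_1(4d+1)B]^{-1}$. Apply Lemma 3 with $\epsilon=1/6$ and let $k\to\infty$. We obtain

$$
|\langle\varphi_1;\varphi_2\rangle_\sigma|\le4C_1r^{-1}\omega_{XY}\qquad\text{if all }|p_U|\le r/(6\beta).
$$

By (2), this proves (b) for small real fields.

To reach $\rho_0$, use the positivity in part (a) of the Proposition, again with axis $N$. Carathéodory's inequality on complex lines through $\vec\pi=0$ bounds each component of $\langle S_v\rangle$ by $2/(1-\rho)$ for complex fields with $\rho<1$. Thus $\partial\mathcal A/\partial\vec\pi_X$ is bounded on every smaller domain $\rho\le\rho_1<1$, uniformly in the volume. By Cauchy's estimate the same is true of $\partial^2\mathcal A/\partial\vec\pi_X\partial\vec\pi_Y$.

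Evaluate this second derivative at $\zeta\vec\pi$, with $\vec\pi$ real and $\rho\le\rho_0$. It is bounded on the disc $|\zeta|<(1+\rho_0)/(2\rho_0)$, and it is $O(\omega_{XY})$ on a fixed real segment around zero. The two constants theorem in the slit disc bounds its value at $\zeta=1$ by $C\omega_{XY}^{\theta}$, with a fixed $\theta>0$. ∎

Using analyticity to spread exponential decay in this way goes back to Lebowitz and Penrose [16].

We turn to arbitrary coarse fields. These lie in no hemisphere, so the Lee–Yang region does not contain them. Instead we change the pins gradually and keep track of the two point function.

**Theorem 2.** *For $d\ge1$, $N\ge2$ and $0<\delta<1$ there is a constant $C=C(d,N,\delta)$ with the following property. Suppose that the original model on $\mathcal L$ satisfies*

$$
\langle S_x\cdot S_y\rangle\le C_0e^{-|x-y|/\xi}\quad\text{for all }x,y, \tag{11}
$$

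*with $C_0,\xi\ge1$, and that*

$$
\eta\ge C\,\xi\,(1+\beta+\log C_0). \tag{12}
$$

*Then for every configuration $\sigma$ and all $X\ne Y$,*

$$
|\partial_X\partial_Y\mathcal A[\sigma]|\le\exp\big(-(1-\delta)\,\eta\,|X-Y|/\xi\big). \tag{13}
$$

*Proof.* By continuity we may assume that all $\sigma_X^1\ne0$. Choose

$$
\mu=(1-\delta/3)\frac{\eta}{2\xi},\qquad\epsilon=\frac\delta9,\qquad\gamma=\frac1{4B}.
$$

The block of a pin consists of the pin and its neighbours. Blocks are disjoint if $C\ge3$. Put $\tau_x=S_x^1$ at a free spin and $\tau_x=s_x$ at a frozen one. In an admissible measure, let $\kappa$ be the least number such that

$$
\langle\tau_x\tau_y\rangle\le\kappa^2\omega_{XY}^2
$$

for all $x,y$ in the blocks of distinct pins $X,Y$. In the original measure, (11) and $1+j\le2^j$ give

$$
\kappa\le\kappa_0:=2^{d+1}e\,\sqrt{C_0}\;e^{-\delta\eta/(6\xi)},
$$

provided $\delta\eta/(6\xi)\ge d+1$.

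Deform the measure in three steps.

a) Lower the couplings on the bonds touching the pins linearly from $\beta$ to $0$, in unit time.

b) Freeze each pin, with $a=|\sigma_X^1|$ and $b=\sigma_X^\perp$. The pins are decoupled at this moment, so $\kappa$ does not change.

c) Raise the same couplings back to $\beta$, in unit time.

All these measures are admissible. During a) and c),

$$
\frac d{dt}\langle\tau_x\tau_y\rangle=\mp\beta\sum_U\sum_{v\sim U}\langle\tau_x\tau_y\,;\,S_U\cdot S_v\rangle .
$$

Apply Lemma 2, in which $\alpha\le\kappa\omega_{XY}$. For $U=X$ we have $p\le1$ and $q\le\kappa\omega_{XY}$, so $pq(\alpha+pq)\le2\kappa^2\omega_{XY}^2$. The case $U=Y$ is the same. For the remaining $U$ we have $pq\le\kappa^2\omega_{XU}\omega_{UY}$. By (3), their total is at most $(B\kappa+B^2\kappa^2)\kappa^2\omega_{XY}^2$.

As long as $B\kappa\le1$, the Lipschitz function $\kappa^2$ therefore obeys $(\kappa^2)'\le144\,dN\beta\,\kappa^2$. For large $C$, condition (12) ensures that throughout the deformation

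$$
\kappa\le\kappa_0\,e^{144dN\beta}\le\epsilon\gamma<1/B . \tag{14}
$$

It remains to fix the signs of the frozen pins. Let $\varphi_1,\varphi_2$ be probes at $x\sim X$ and $y\sim Y$, and put $r=\epsilon\gamma^2$. In the final measure consider

$$
P(w)=\Big\langle(1+rw_1\varphi_1)(1+rw_2\varphi_2)\prod_U\big(1-i\epsilon^{-1}w_Us_U\big)\Big\rangle .
$$

It is stable, since $-is_U$ is a positive multiple of a probe. Place the variables $1,2$ at $X,Y$. By (6) and (14), the entries of $K(0)$ are bounded as follows.

- For two distinct pins, by $\epsilon^{-1}\kappa\omega\le\gamma\omega$.
- For $\varphi_1$ or $\varphi_2$ and a pin, by $\sqrt{r/\epsilon}\,\omega=\gamma\omega$.
- For $\varphi_1$ and $\varphi_2$, by $\sqrt2\,r\kappa\omega\le\gamma\omega$.
- On the diagonal, by $r\le\gamma$, since $\langle s_U\rangle=0$.

Each position carries at most two variables. Hence $M_{ij}=\gamma\omega_{ij}$ satisfies (8).

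At $w_U=i\epsilon\operatorname{sign}\sigma_U^1$, the factor for $U$ is twice the indicator of $S_U=\sigma_U$. Lemma 3 thus bounds a correlation in the fully pinned system:

$$
|\langle\varphi_1;\varphi_2\rangle_\sigma|\le r^{-2}\omega_{XY}^{2-6\epsilon}\le r^{-2}\exp\big(-(1-2\delta/3)\,\eta|X-Y|/\xi\big).
$$

For a unit vector $n$, the variable $n\cdot S$ is a combination of probes whose coefficients have moduli summing to at most 2. So (2) is bounded by $16d^2\beta^2$ times the last expression. For large $C$, condition (12) gives $16d^2\beta^2r^{-2}\le e^{\delta\eta/(3\xi)}$, and (13) follows. ∎

We now specialize to the asymptotically free models. The main theorem of [7] states the following. For $N\ge3$ and $\beta>0$ there are $A,m>0$ such that $\langle S_x\cdot S_y\rangle\le Ae^{-m\|x-y\|_2}$ on every finite subgraph of $\mathbb Z^2$ with free boundary conditions. So (11) holds in every volume, with $C_0$ and $\xi$ depending only on $N$ and $g$.

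**Corollary.** *Let $d=2$, $N\ge3$ and $g>0$, and let $\eta$ satisfy (12). Then in every volume*

$$
\mathcal A=\text{const}+\sum_X\sum_{r\ge1}\Phi_{X,r},\qquad\sup_\sigma|\Phi_{X,r}|\le10\,(2r+1)^2\,e^{-(1-\delta)\eta r/\xi}. \tag{15}
$$

*Each $\Phi_{X,r}$ is $O(N)$ invariant and depends only on the pins within distance $r$ of $X$. Every infinite volume limit of the decimated measures is a Gibbs measure for an interaction with these properties.*

*Proof.* Order the pins lexicographically and fix a unit vector $n$. Keep $\sigma_U$ for those $U\le X$ with $|U-X|\le r$, and set all other pins equal to $n$. Let $D_{X,r}$ be the action of this configuration minus the action with $\sigma_X$ also replaced by $n$. Telescoping gives

$$
\mathcal A[\sigma]-\mathcal A[n]=\sum_X\Big(D_{X,0}+\sum_{r\ge1}(D_{X,r}-D_{X,r-1})\Big).
$$

Each $D_{X,r}-D_{X,r-1}$ is a sum of at most $(2r+1)^2$ mixed differences in $\sigma_X$ and one $\sigma_Y$ with $|X-Y|=r$. Integrating (13) along two great circle arcs bounds each of them by $\pi^2e^{-(1-\delta)\eta r/\xi}$. Now average over $n$. All terms become $O(N)$ invariant, and $D_{X,0}$, a function of one spin, becomes constant. This proves (15).

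The action is $4\beta$-Lipschitz in each $\sigma_X$, so each $\Phi_{X,r}$ is equicontinuous as the volume varies. Any sequence of volumes has a subsequence along which every $\Phi_{X,r}$ converges uniformly. By (15) the conditional densities then converge uniformly, and the limiting measure satisfies the Gibbs conditions. ∎

As a check we compare with the solvable chain, $d=1$. For $N=3$ and $\eta=2$ the action per bond is $-\log(\sinh\beta R/\beta R)$, where $R=|\sigma_X+\sigma_{X+1}|$. For $\vec\pi_X=-\vec\pi_{X+1}=\zeta\hat n$ we have $R^2=4(1-\zeta^2)$. The nearest singularities lie at $\zeta^2=1+\pi^2/(4\beta^2)$. They are outside the unit disc and approach it as $g\to0$, so the radius 1 in Theorem 1 is the best one valid at all couplings.

For general $N$ the correlation is $e^{-|x-y|/\xi}$, with $e^{-1/\xi}=I_{N/2}(\beta)/I_{N/2-1}(\beta)$. Expanding the transfer operator in spherical harmonics shows that, as $\eta\to\infty$, the action per bond is $-Ne^{-\eta/\xi}\sigma_X\cdot\sigma_{X+1}$ to leading order, up to a constant. Hence (13) has the correct rate and would be false with $\delta=0$.

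In summary, the pion expansion of the decimated action converges at every coupling. Its truncation at order $n$ has an error per coarse site of at most $6d\rho^{n+1}/[g(1-\rho)]$, whatever the volume and the scale factor. This includes the case $d=2$, $\eta=2$ of [1]. In two dimensions with $N\ge3$, a sufficiently large scale factor gives a local, covariant action for all fields.

Kushnir and Rosenstein proposed to decimate a weakly coupled model and then treat the result at strong coupling. The Corollary shows that this regime is reached from every $g>0$. After $k$ steps with factor 2, for large $k$, the interaction is of order $\exp(-(1-\delta)2^k/\xi)$ and satisfies Dobrushin's uniqueness condition [17].

Our results concern the exact dependence on $g$. They supply no new perturbative coefficients, and they do not assert that the series in $g$ converges. Fields outside a hemisphere at scale factors below (12) are not covered, and the example of [4] shows that locality can fail there.
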